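\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\SNR{\mathrm{SNR}}
\def\CN{\mathcal{CN}}
\def\ii{\mathrm i}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cS{\mathcal S}

\begin{document}
\title{The Capacity Exponent of Large Line-of-Sight Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operating regimes of a large wireless network are known when the channel phases are independent. When the phases are determined by distance, the network is also limited by space, and it can beamform. We determine the capacity exponent of a random planar network in this model for every path loss exponent $\alpha\ge2$, every SNR exponent, and every density up to one node per square wavelength.

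The answer is not the minimum of the independent-phase capacity and the number of spatial degrees of freedom. For $2<\alpha<4$ there is an additional regime, in which the capacity exceeds the independent-phase capacity by a power of the number of nodes and is limited by the cost of keeping nodes coherent. It is achieved by turning local clusters into multi-beam antennas. The converse first correlates the receiver noises, at a price controlled by reverse hypercontractivity, and then applies a random cut. It holds for all codes.
\end{abstract}

\section{Introduction}

A point-to-point link is limited either by bandwidth or by power. \"Ozg\"ur, Johari, Tse and L\'ev\^eque \cite{OJTL} extended this classification to networks of $n$ randomly placed nodes, building on \cite{GK,OLT07}. If the path loss exponent is $\alpha$, the nearest neighbor SNR is $\SNR_s=n^\beta$, and the channel phases are i.i.d., the total capacity has the scaling exponent
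\begin{equation}\label{iid}
e(\alpha,\beta)=\begin{cases}\min\{1,\;2-\alpha/2+\beta\}&2\le\alpha\le3\\
\min\{1,\;1/2+\beta,\;1/2+\beta/(\alpha-2)\}&\alpha>3.\end{cases}
\end{equation}

Under line-of-sight propagation the phases are not independent, since they are proportional to the distances. A network that is $L$ wavelengths across then has only about $L$ spatial degrees of freedom \cite{FMM}. The problem of including this limitation among the operating regimes was raised in \cite[Sec.~II]{OJTL}. For $\alpha=2$ and sufficient power, the capacity is about $\min\{n,L\}$ \cite{LC,OLT13}. Lee and Chung \cite[Sec.~V]{LC} ask for an upper bound that accounts for both space and power when $\alpha>2$.

The difficulty is that the correlation that removes degrees of freedom also permits beamforming. In free space at low SNR, beamforming is optimal on a line \cite{MLO12}, improves on multihop in the plane \cite{MLO13}, and attains the planar capacity for broadcast traffic \cite{HL15,HL16}. To obtain the capacity for multiple unicast traffic, one must determine how much beamforming gain separate transmitters and separate receivers can afford.

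Let the nodes lie in a square of area $L^2=n^\nu$ square wavelengths. We take $\nu\ge1$, since for $\nu<1$ typical neighbors are not in each other's far field. Let $C_n$ be the total capacity for random source-destination pairs. The main result is the following.

\begin{theorem}\label{main}
Let $\alpha\ge2$, $\beta\in\mathbb R$, $\nu\ge1$ and $\mu=(1-\nu/2)^+$. Then, in probability,
\[
\frac{\log C_n}{\log n}\to\min\Big\{1,\;\frac\nu2,\;e(\alpha,\beta)+\Delta\Big\},\qquad
\Delta=\begin{cases}\mu\,(1-2/\alpha)&2\le\alpha\le3\\[2pt]
\frac13\big(\mu+2-\alpha/2+\beta-e(\alpha,\beta)\big)^+&\alpha>3.\end{cases}
\]
\end{theorem}

The first two terms correspond to the bandwidth-limited and the space-limited regimes. For $\nu\ge2$ the theorem returns (\ref{iid}), and for $\alpha=2$ or $\alpha\ge4$ it gives $\min\{\nu/2,e(\alpha,\beta)\}$. For $2<\alpha<4$ and $\nu<2$ there is a range of $\beta$ in which line-of-sight propagation gives polynomially \emph{more} throughput than i.i.d.\ phases. We call this the \emph{coherence-limited} regime. For example, with $\alpha=3$ and $\SNR_s=1$ the exponent is $1/2$ at $\nu=1$ and at $\nu=2$, but it is $5/8$ at $\nu=5/4$. At fixed SNR, the capacity is therefore not monotone in the carrier frequency.

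The mechanism is easiest to see at $\nu=1$. There, up to factors $n^{o(1)}$,
\[
C_n=\min\Big\{\sqrt n,\;\frac{n\,\SNR_s}{L^{\theta}}\Big\},\qquad
\theta=\begin{cases}(\alpha-1)(\alpha-2)/\alpha&2\le\alpha\le3\\(\alpha-1)/3&3\le\alpha\le4\\1&\alpha\ge4.\end{cases}
\]
Thus a bit crosses the network with energy $L^\theta$, compared with $L^{\min\{\alpha-2,1\}}$ under i.i.d.\ phases. A square cluster of side $b$ has $b^2$ nodes and about $b$ beams, each with power gain $b$. With such clusters at both ends, a hop across the network costs energy $L^{\alpha-1}/b^2$ per bit. Driving a beam, or combining a received one, costs $b^{\min\{\alpha-2,1\}}$. Balancing the two costs gives $L^\theta$ for $\alpha\le4$.

The converse shows that neither local cost can be avoided. On the transmit side we move a random sample of nodes across the cut. This adapts the cuts of Niesen and Diggavi for the diamond network \cite{ND}, with a sampling estimate in the style of Maurey. On the receive side a cut would give the receivers their combining gain for free. We remove that gain by correlating the noises, as in Sato's broadcast bound \cite{Sato}. Because our receivers talk to each other, this changes the error probability, and we control the change by reverse hypercontractivity \cite{Borell}. That inequality was used for converses in \cite{LHV,LO}, and the product structure to which we apply it is familiar from distributed estimation \cite{BGMNW}. The optimal scheme uses the back-and-forth amplification of \cite{HL15}, here applied to all beams of a cluster at once, and the multipole expansions of \cite{Rokhlin}.

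Section~\ref{sec:model} gives the model. Section~\ref{sec:ub} proves the upper bound and Section~\ref{sec:ach} the matching lower bound. Section~\ref{sec:conc} concludes, and the Appendix proves the estimates on the channel matrix.

\section{Model}\label{sec:model}

The $n$ nodes have independent uniform positions $x_j\in[0,L]^2$, known to all of them. Each node is the source of one message and the destination of another, according to a uniformly random permutation. The wavelength and the noise power are $1$. In each slot,
\[
Y=HX+Z,\qquad H_{jk}=h(x_j-x_k),\quad H_{jj}=0,\qquad h(z)=|z|^{-\alpha/2}e^{2\pi\ii|z|},
\]
where $Z\sim\CN(0,I)$ is independent over slots. The density is $\rho=n/L^2\le1$, the typical spacing is $r_0=\rho^{-1/2}$, and the power per node is $P=n^\beta r_0^\alpha$.

In a code of length $m$, each input of a node is an arbitrary function of its message and its past outputs. Whatever it receives, a node spends energy at most $mP$. (A constraint on expected energy gives the same capacity: repeat the code under an outer code, and silence any node that exhausts its budget.) The capacity $C_n$ is the supremum of $nR$ over the common rates $R$, in nats, at which the probability of any error can be made to vanish as $m\to\infty$.

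Fix a small $\epsilon>0$. We write $u\lesssim v$ if $u\le C(\log n)^Cv$ with $C$ depending only on $\alpha,\beta,\nu,\epsilon$. We write $u\approx v$ if this holds in both directions, and $u\asymp v$ for equality up to constants. For matrices, $\lesssim$ refers to the semidefinite order. Dyadic lengths are the numbers $2^kL$, $k\in\mathbb Z$, and an \emph{$s$-square} is a square of the grid with dyadic spacing $s$.

Let $a$ be the largest dyadic length not exceeding $\min\{L/2,(\log n)^2/\rho\}$, and let $\ell=L/a\approx n^\mu$. For large $n$ we have $\ell=2$ if $\nu\ge2$, and $\rho a\approx1$ if $\nu<2$. Define
\[
F=\max_{r_0\le D\le a}\rho aD\min\{1,P\rho D^{2-\alpha}\},\qquad G=P\rho^2a^{4-\alpha}.
\]
These describe two adjacent $a$-squares: $F$ is the rate that they can exchange, and $G$ is the total SNR between their interiors. From now on $\theta=(\alpha-1)(\alpha-2)/\alpha$. We will prove that with high probability (w.h.p.) $C_n$ is within a factor $n^{O(\epsilon)}$ of
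\begin{equation}\label{Cstar}
C^*=\begin{cases}\min\{n,\;L,\;G\ell^{2-\theta}\}&\alpha\le3\\
\min\{n,\;L,\;\ell F+\ell^{(7-\alpha)/3}F^{2/3}G^{1/3}\}&\alpha>3.\end{cases}
\end{equation}

This implies Theorem~\ref{main}. Indeed, $G\ell^{4-\alpha}=n^{2-\alpha/2+\beta}$ and $\alpha-2-\theta=1-2/\alpha$, which gives the case $\alpha\le3$. For $\alpha>3$, $n^{e(\alpha,\beta)}$ is the maximum of $\rho LD\min\{1,P\rho D^{2-\alpha}\}$ over $r_0\le D\le L$. If $G\le\rho a^2$, it is attained at some $D\le a$, so $\ell F=n^{e(\alpha,\beta)}$ and $G\le F$. Otherwise $F=\rho a^2$ and $n^{e(\alpha,\beta)}\ge\ell F\approx\min\{n,L\}$. We call this last case \emph{saturated}.

Take a smooth $\psi\ge0$ supported in $[1/2,2]$ with $\sum_D\psi(r/D)=1$ over dyadic $D$. Then $H=\sum_{D\le2L}H_D$, where $H_D$ has the kernel $h_D(z)=\psi(|z|/D)h(z)$. Let $H_D[A,B]$ be the submatrix with receivers in $A$ and transmitters in $B$. The next lemma is proved in the Appendix. Bounds of type (b) for $\alpha=2$ appear in \cite{HL15,HL16}.

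\begin{lemma}\label{geo}
The following hold w.h.p.
\begin{itemize}
\item[(a)] Every square of side $s$ has $\lesssim1+\rho s^2$ nodes, and every $s$-square with $s\ge r_0\log n$ has $\asymp\rho s^2$ nodes. No two nodes are closer than $r_0/n$. Joining nodes closer than $r_0/10$ produces components of diameter at most $r_0\log n$.
\item[(b)] If $A,B$ are squares with sides $s,s'\in[r_0/20,20D]$, then
\[\|H_D[A,B]\|^2\lesssim D^{-\alpha}(\rho s^2+\rho s'^2+\rho^2ss'D).\]
\item[(c)] If $D\ge1$ and $A$ is a square of side $10D$, then $H_D[A,A]=UV^*$ with the following property. The rows of $U$ and of $V$ that belong to any square of side $s\le10D$ form matrices of squared norm $\lesssim1+\rho s$ and $\lesssim D^{1-\alpha}(1+\rho s)$, respectively. For any fixed $C$, $H_D[A,A]$ is within $n^{-C}$ in norm of a matrix of rank $\lesssim Dn^{2\epsilon}$.
\end{itemize}
\end{lemma}

\section{Upper Bound}\label{sec:ub}

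Cut the network along its vertical midline. W.h.p.\ at least $n/5$ messages cross from left to right. The cutset bound gives $nR/5\le\log\det(I+nPH'H'^*)$, where $H'$ is the channel across the cut. By Lemma~\ref{geo}(a), each singular value contributes $O(\log n)$, so $C_n\lesssim n$.

The scales $D<1$ of $H'$ involve $\lesssim L$ nodes. Each other scale consists of $O(L/D)$ blocks to which Lemma~\ref{geo}(c) applies. Hence $H'$ is within $n^{-C}$ of a matrix of rank $\lesssim Ln^{2\epsilon}$, and $C_n\lesssim Ln^{2\epsilon}$. This is the limitation found in \cite{FMM}, and it settles the saturated case.

The remaining terms of (\ref{Cstar}) come from the next bound. In it, $b(z)$ is the beamforming gain that we concede to nodes at distance $za$ from the cut.

\begin{proposition}\label{conv}
Let $b:[1,\infty)\to[1,\infty)$ satisfy $b(1)=1$, with $b(z)$ and $z/b(z)$ nondecreasing. Put
\[
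\Phi(z)=\frac{F+G\,b(z)^{(3-\alpha)^+}}{b(z)}+Gz^{1-\alpha}b(z)^2,\qquad \cB=\ell\max_{1\le z\le\ell}z\Phi(z).
\]
Then $C_n\lesssim n^\epsilon\cB$ w.h.p.
\end{proposition}

For $\alpha\le3$ we have $F\le G$. The choice $b(z)=z^{(\alpha-1)/\alpha}$ gives $\Phi(z)\le3Gz^{-\theta}$, so $\cB\le3G\ell^{2-\theta}$. For $\alpha>3$ in the unsaturated case, choose $b(z)=\min\{z,(Fz^{\alpha-1}/G)^{1/3}\}$. Then $\Phi\le3F/b$, so
\[
\cB\le3\ell^2F/b(\ell)=3\max\{\ell F,\;\ell^{(7-\alpha)/3}F^{2/3}G^{1/3}\}.
\]
In all cases $C_n\lesssim n^{2\epsilon}C^*$. The rest of this section proves the proposition.

\subsection{Decomposition of the Channel}

Assign each component of Lemma~\ref{geo}(a) to an $a$-square that contains one of its nodes. The nodes assigned to a square form a \emph{cell}. Nodes of different cells are at least $r_0/10$ apart. W.h.p.\ at least $n/5$ messages go from left cells to right cells. Let $z_c\ge1$ be the column number of cell $c$, counted from the cut, and let $b_c=b(z_c)$. We write
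\[
H=H^0+N+\sum_\pi H_\pi.
\]

The matrices $H^0$ and $N$ contain the scales $D\le8a$. The entries inside cells go to $H^0$, and those between cells go to $N$. So $N$ connects only \emph{neighboring} cells, that is, cells at grid distance $O(1)$.

The part $N_D$ of $N$ at scale $D$ vanishes for $D<r_0/20$. Otherwise Lemma~\ref{geo}(b) and $\rho D\lesssim1$ give $\|N_D\|^2\le4\|H_D\|^2\lesssim\rho D^{2-\alpha}$. The nonzero columns of $N_D$ belong to nodes within $2D+r_0\log n$ of a grid line, and each cell has $\lesssim\rho aD$ such nodes. Summing over the $O(\log n)$ scales, we find numbers $k_j>0$ with
\begin{equation}\label{near}
N^*N\preceq\operatorname{diag}(k_j),\qquad\sum_{j\in c}\log(1+Pk_j)\lesssim F\quad\text{for every cell }c.
\end{equation}

The scales $D=ya>8a$ occur only when $\rho a\approx1$. A \emph{piece} $\pi$ consists of such a scale and a $D$-square, and $H_\pi$ consists of the rows of $H_D$ in the cells of that square. We say that $\pi$ \emph{involves} the cells of the concentric square of side $7D$. These contain all its nonzero columns. Each cell is involved in $O(1)$ pieces per scale, and $H_\pi$ has no entries inside a cell.

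Put $g_y=(ya)^{1-\alpha}$. By Lemma~\ref{geo}(c), $H_\pi=U_\pi V_\pi^*$ with
\begin{equation}\label{far}
\|U_{\pi,c}\|^2\lesssim1,\quad\|U_\pi\|^2\lesssim y,\quad\|V_{\pi,c}\|^2\lesssim g_y,\quad\|V_\pi\|^2\lesssim yg_y,
\end{equation}
where the index $c$ selects the rows of a cell. A cell has total power $\lesssim Pa$, and $Pag_y\approx Gy^{1-\alpha}$. Let $b_\pi$ be the largest $b_c$ among the cells involved in $\pi$. For each of these cells, $b_\pi\lesssim b(z_c+y)$.

We will use twice that
\begin{equation}\label{sum}
\sum_c\frac1{b_c}\Big(F+G\sum_yy^{2-\alpha}\min\{y,b(z_c+y)\}\Big)\lesssim\cB.
\end{equation}
To see this, note that the term $F$ and the scales $y\le z_c$ contribute $\lesssim\sum_c\Phi(z_c)\lesssim\cB$. For fixed $y$, the monotonicity of $z/b(z)$ gives $\sum_{c:z_c<y}1/b_c\lesssim\ell y/b(y)$. These cells therefore contribute $\lesssim\ell y\,Gy^{2-\alpha}\le\ell y\Phi(y)\lesssim\cB$.

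\subsection{The Receive Side: Correlating the Noise}

By (\ref{far}) we can choose $\gamma_\pi^2\approx1/b_\pi$ so that $\sum_\pi\gamma_\pi^2U_{\pi,c}U_{\pi,c}^*\preceq I/(4b_c)$ for every cell. Let
\[
\Xi=\sum_\pi\gamma_\pi U_\pi\Xi_\pi+\Xi^0,
\]
where the $\Xi_\pi$ are independent standard Gaussian vectors. The Gaussian vector $\Xi^0$ is independent of them and across cells, and brings the covariance in cell $c$ up to exactly $I/(4b_c)$. For $0\le\tau\le1$, let $\PP_\tau$ be the law of the network when the noise in each slot is
\[
Z=Z^w+\sqrt\tau\,\Xi+Z^p,\qquad Z^w\sim\CN(0,\tfrac12I),\qquad Z^p_c\sim\CN\big(0,(\tfrac12-\tfrac\tau{4b_c})I\big).
\]
The three terms are independent, and the \emph{private} noises $Z^p_c$ are independent across cells. The true network is $\PP_0$. Fix a code, and let $\cS$ be the event that all messages are decoded correctly.

\begin{lemma}\label{rx}
If $\PP_0(\cS)\ge1/2$, then $-\log\PP_1(\cS)\lesssim1+mn^\epsilon\cB$.
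\end{lemma}

\emph{Proof:} We pass from $\tau$ to a larger $\tau'$ in two steps, and then iterate.

\emph{Step 1: a product formula.} Put a piece in the first group if $\tau y\le b_\pi$, and in the second group otherwise. Define a matrix $M$ by
\[
MX=\Big(\sqrt2\big(N+\textstyle\sum_{\rm first}H_\pi\big)X,\ \big(V_\pi^*X/(\sqrt\tau\gamma_\pi)\big)_{\pi\ \rm second}\Big).
\]
Add to $MX$ the white noise $(\sqrt2Z^w,(\Xi_\pi)_{\pi\ \rm second})$. Under $\PP_\tau$, the vector $Y-H^0X-Z^p$ is a linear function of the result, plus independent noise. By (\ref{near}), (\ref{far}) and Cauchy--Schwarz over the scales, $M^*M\preceq\kappa^2$ for a positive diagonal matrix $\kappa$ with
\begin{equation}\label{kappa}
\kappa_j^2\lesssim k_j+\sum_yyg_y\min\{y,b(z_c+y)/\tau\},\qquad j\in c.
\end{equation}
Let $W=\kappa X+\CN(0,I)$. Since $\|M\kappa^{-1}\|\le1$, the vector $MX+\CN(0,I)$ can be realized as $M\kappa^{-1}W$ plus independent noise.

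Let $\omega$ collect the messages, and the vectors $W$ and all these independent noises over the $m$ slots. Given $\omega$, the inputs and outputs of cell $c$ are determined by its own private noise sequence $\zeta_c$, which we normalize to be standard Gaussian. Let $\QQ$ be the law under which the $W_j$ are instead independent $\CN(0,1+P\kappa_j^2)$ variables. Then
\[
\frac{d\PP_\tau}{d\QQ}=\prod_c\cL_c(\omega,\zeta_c),
\]
where $\cL_c$ is the product, over slots and over $j\in c$, of the ratio of the $\CN(\kappa_jX_j,1)$ and $\CN(0,1+P\kappa_j^2)$ densities at $W_j$. By causality, $\EE_\QQ\prod_{c\in A}\cL_c=1$ for every set $A$ of cells.

For densities $p=\CN(x,1)$ and $q=\CN(0,v)$ with $v\ge1$,
\begin{equation}\label{chi}
\int\frac{p^2}q=\frac{v^2}{2v-1}\,e^{2|x|^2/(2v-1)}\le v\,e^{2|x|^2/(2v-1)}.
\end{equation}
Applying this slot by slot and using the energy constraint, we obtain
\begin{equation}\label{cost}
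\EE_{\PP_\tau}\prod_{c\in A}\cL_c\le\exp\sum_{c\in A}K_c,\qquad K_c=3m\sum_{j\in c}\log(1+P\kappa_j^2).
\end{equation}
Let $f_c(\omega,\zeta_c)$ be $\cL_c$ times the indicator that all nodes of $c$ decode correctly, and let $\bar f_c(\omega)$ be its mean over $\zeta_c$. Then $\PP_\tau(\cS)=\EE_\QQ\prod_c\bar f_c$.

\emph{Step 2: adding correlation.} The law $\PP_{\tau'}$ is obtained by replacing $\zeta_c$ with $\sqrt{1-\eta_c}\,\zeta_c+\sqrt{\eta_c}\,\xi_c$. Here $(\xi_c)$ is an independent copy of the process $\Xi$, rescaled so that each $\xi_c$ is standard Gaussian, and
\[
\eta_c=\frac{\tau'-\tau}{2b_c-\tau}\le\min\{1/2,\;\tau'/b_c\}.
\]
The formula for the likelihood ratio is unchanged.

Borell's inequality \cite{Borell} states that for $f\ge0$ and independent standard Gaussian vectors $\zeta,\xi$,
\[
\exp\EE_\xi\log\EE_\zeta f\big(\sqrt{1-\eta}\,\zeta+\sqrt\eta\,\xi\big)\ge\big(\EE f^{1-\eta}\big)^{1/(1-\eta)}.
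\]
By Jensen's inequality the right side is at least $\bar f\exp(-\frac\eta{1-\eta}\mathcal I)$, where $\bar f=\EE f$ and $\mathcal I=\EE[(f/\bar f)\log(f/\bar f)]$. Fix $\omega$ and apply Jensen's inequality to the mean over $(\xi_c)$. Only the marginal laws of the $\xi_c$ then matter, so
\[
\PP_{\tau'}(\cS)\ge\EE_\QQ\prod_c\bar f_c\,e^{-\lambda_c\mathcal I_c},\qquad\lambda_c=\frac{\eta_c}{1-\eta_c}\le\min\{1,\;2\tau'/b_c\}.
\]

Let $K=-\log\PP_\tau(\cS)$, and let $\tilde\EE$ be the expectation under $\PP_\tau(\cdot\,|\,\cS)$. Jensen's inequality gives
\[
-\log\PP_{\tau'}(\cS)\le K+\sum_c\lambda_c\tilde\EE\mathcal I_c,\qquad \tilde\EE\mathcal I_c=\tilde\EE\log\cL_c-\tilde\EE\log\bar f_c.
\]
For any set $A$ of cells, (\ref{cost}) and Jensen's inequality give
\[
\tilde\EE\log\prod_{c\in A}\cL_c\le K+\sum_{c\in A}K_c,\qquad
\tilde\EE\log\prod_{c\in A}\frac1{\bar f_c}\le K+\log\EE_\QQ\prod_{c\notin A}\bar f_c\le K.
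\]
Take $A=\{c:\lambda_c>u\}$ and integrate over $u\in(0,1)$. The result is
\begin{equation}\label{step}
-\log\PP_{\tau'}(\cS)\le3K+\sum_c\lambda_cK_c.
\end{equation}

\emph{Iteration.} By (\ref{near}) and (\ref{kappa}),
\[
\sum_c\lambda_cK_c\lesssim m\sum_c\frac{\tau'}{b_c}\Big(F+G\sum_yy^{2-\alpha}\min\{y,b(z_c+y)/\tau\}\Big).
\]
By (\ref{sum}) and $y\le2\ell$, this is $\lesssim mn^\epsilon\cB$ if $(\tau,\tau')=(0,1/\ell)$, and also if $\tau'\le n^\epsilon\tau$. We reach $\tau=1$ from $\tau=0$ in $O(1/\epsilon)$ applications of (\ref{step}).\hfill$\square$

\subsection{The Transmit Side: A Random Cut}

\begin{lemma}\label{tx}
There is $\cB'\lesssim\cB$ such that every code of rate $R$ satisfies $\PP_1(\cS)^2\le4\exp(3m\cB'-mnR/10)$.
\end{lemma}

Lemmas~\ref{rx} and~\ref{tx} prove Proposition~\ref{conv} on letting $m\to\infty$.

\emph{Proof of Lemma~\ref{tx}:} Call a piece \emph{crossing} if its square is within $4D$ of the cut. At scale $y$, the crossing pieces involve $O(\ell y)$ cells and have $b_\pi\lesssim b(y)$. The cells involved in any other piece lie on one side of the cut and have $b_c\asymp b_\pi$.

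Now take $\kappa_j^2=2k_j$. As in Step 1, $NX+Z^w$ can be realized as $N\kappa^{-1}W$ plus independent noise. Under $\PP_1$, the output of cell $c$ is then a function of its own inputs, of noise independent of everything else, and of
\[
W_j\ \ (j\text{ in a neighboring cell}),\qquad
O_\pi=\frac{V_\pi^*X}{\gamma_\pi}+\Xi_\pi\ \ (\pi\text{ crossing}),\qquad
O_c=\sum_{\pi\text{ not crossing}}(H_\pi X)_c+Z^p_c.
\]

Form a set $S$ by selecting each left cell independently with probability $\delta_c=1/(10b_c)$. Let $\cD$ consist of $S$ and all right cells. The cells of $\cD$ can compute the unbiased estimate $\hat X$ that equals $X_c$ on right cells, $X_c/\delta_c$ on $S$, and $0$ elsewhere. Define a law $\QQ_S$ by three changes:
\begin{itemize}
\item In each $O_\pi$, replace $X$ with $\hat X$.
\item In $O_c$ for $c\in S$, replace $X$ with $\hat X$ in the pieces with $y>b_\pi$, and with $0$ in the others.
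\item If $j$ lies in a cell outside $\cD$ that neighbors $\cD$, replace $W_j$ with an independent $\CN(0,1+P\kappa_j^2)$ variable.
\end{itemize}
For a right cell, $O_c$ depends on right inputs only. So under $\QQ_S$ the outputs of $\cD$ are independent of the messages that originate outside $\cD$.

Let $\cE_S$ be the total energy, over all slots, of the changes made to the $O_\pi$ and the $O_c$, each divided by its noise variance. That variance is at least $1/4$. Let $K_S$ be the sum of $3m\log(1+P\kappa_j^2)$ over the replaced $W_j$. By (\ref{chi}), applied slot by slot,
\begin{equation}\label{mart}
\EE_{\PP_1}\Big[\frac{d\PP_1}{d\QQ_S}\,e^{-2\cE_S}\Big]\le e^{K_S}.
\end{equation}

Fix the input sequences and average over $S$. The errors $X_c-\hat X_c$ of the left cells are independent and centered. By (\ref{far}), the contributions to $\cE_S/m$ are as follows.
\begin{itemize}
\item A crossing piece contributes $\lesssim b_\pi\sum_cg_yPa/\delta_c$, summed over its left cells. The total at scale $y$ is $\lesssim\ell y\,Gy^{1-\alpha}b(y)^2\lesssim\cB$.
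\item Consider a piece that is not crossing and has $y>b_\pi$. Since it has no entries inside a cell, the event $c\in S$ is independent of the error at $c$. The mean energy in a slot is at most
\[\sum_{c,c'}\frac{\delta_c}{\delta_{c'}}\|U_{\pi,c}V_{\pi,c'}^*X_{c'}\|^2\lesssim yg_y\sum_{c'}\|X_{c'}\|^2.\]
This amounts to $\lesssim Gy^{2-\alpha}$ per involved cell.
\item For a piece that is not crossing and has $y\le b_\pi$, the mean energy in a slot is $\lesssim\|H_\pi X\|^2/b_\pi$. This amounts to $\lesssim Gy^{3-\alpha}/b_\pi$ per involved cell.
\end{itemize}
The last two cases are covered by (\ref{sum}), and adding the scales within each $O_c$ costs a logarithm. Also, a left cell $c$ neighbors $\cD$ with probability $\lesssim1/b_c$. By (\ref{near}) and (\ref{sum}), both $\cE_S$ and $K_S$ therefore have mean $\lesssim m\cB$.

By Markov's inequality there is $\cB'\lesssim\cB$ such that, for any fixed inputs, the following hold together with probability at least $1/2$ over $S$: $\cE_S\le m\cB'$, $K_S\le m\cB'$, and at least $n/10$ messages go from outside $\cD$ to right cells. The law $\PP_1$ does not depend on $S$. Hence some $S$ has the last two properties and satisfies $\PP_1(\cS,\ \cE_S\le m\cB')\ge\PP_1(\cS)/2$. For this $S$ we have $\QQ_S(\cS)\le e^{-mnR/10}$. Cauchy--Schwarz and (\ref{mart}) give
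\[
\PP_1(\cS,\ \cE_S\le m\cB')^2\le\QQ_S(\cS)\,e^{3m\cB'},
\]
which proves the lemma.\hfill$\square$

\section{Order Optimal Communication Schemes}\label{sec:ach}

Let $R(d)$ be the supremum of the rates $r$ for which the network can carry all traffic of the following kind: each node sends and receives at total rate at most $r$, and each message travels a distance at most $d$. Then $C_n\ge nR(2L)$.

For dyadic $4r_0\log n\le t\le d$, route the traffic horizontally and then vertically through $t/4$-squares, sharing the load evenly among the nodes of each square. This gives the multihop bound
\begin{equation}\label{hop}
R(d)\gtrsim(t/d)R(t).
\end{equation}
In particular, constant factors in the range do not matter.

Both cooperative schemes below use the same reduction. Let $4r_0\log n\le t\le d/2$ and $d\le L/8$, and call the $t$-squares \emph{boxes}. Send each message to the $d$-square three positions to the left or right of its own, spreading it evenly over the boxes there, and then on to its destination. Split these transfers into $O(1)$ classes, according to the offset between the two $d$-squares and the coordinates modulo $8$ of the sending one. In a class, each \emph{source} square has its own \emph{target} square, with nodes at distances between $d$ and $6d$. All source squares are at least $d$ from all target squares. It suffices to serve one class, with equal rates from every box of a source square to every box of its target. If the total is $r$ per node, then $R(d)\gtrsim\min\{r,R(t)\}$.

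A \emph{use} of a scheme consists of $O(1)$ analog slots together with local digital transfers. The following conventions apply.
\begin{itemize}
\item Each box has a \emph{leader} that encodes or decodes. The role rotates between codewords, so local traffic is spread evenly over the nodes.
\item Local transfers carry numbers rounded to precision $n^{-C}$, at $O(\log n)$ nats each on average. All gains are polynomial in $n$, so for large $C$ the rounding is negligible.
\item Streams use independent $\CN(0,1)$ codebooks. The linear estimation bound (see \cite{Medard}) shows that a stream with symbol $u$ and output $v$ supports rate at least $|\EE v\bar u|^2/\EE|v|^2$. Shared randomness is included in these expectations, and a good realization is fixed at the end.
\item If a use delivers $r$ nats per node at mean energy $w$ per node, idle slots allow rate $\gtrsim r\min\{1,P/w\}$, subject to the local transfers. The energy constraint is then met by the law of large numbers.
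\end{itemize}

\subsection{Known Schemes at Short Range}

Up to range $a$, hierarchical cooperation \cite{OLT07,LC,OLT13} performs as it does under i.i.d.\ phases. We include a proof of the form that we need.

\begin{lemma}\label{short}
For $r_0\le d\le a$, $R(d)\gtrsim n^{-O(\epsilon)}\min\{1,P\rho d^{2-\alpha}\}$.
\end{lemma}

\emph{Proof:} For $d\le r_0n^{2\epsilon}$, use time division with one transmitter in each square of a sparse periodic family of squares of side $\asymp r_0n^{2\epsilon}$. This gives rate $\gtrsim n^{-O(\epsilon)}\min\{1,\SNR_s\}$.

For larger $d$, take $t\asymp dn^{-\epsilon}$. In each use, one pair of boxes is active in every pair of squares, in cyclic order. Let $H'$ be the channel of that pair and $q=d^\alpha/(\rho t^2)$. The leader distributes the vector $X=\sqrt q\,H'^*u/\|H'\|$, where $u$ has one symbol for each receiving node.

Each row of $H'$ has squared norm $\asymp1/q$, and $\|H'\|^2\lesssim1/q$ by Lemma~\ref{geo}(b) and $\rho d\lesssim1$. So $|\EE Y_j\bar u_j|\gtrsim1$. Different boxes send independent vectors with covariance at most $qI$, which gives $\EE|Y_j|^2\lesssim1$. Per node and per use, the rate and the local traffic are $\approx(t/d)^2$, and the energy is $\lesssim q(t/d)^2$. Hence
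\[
R(d)\gtrsim\min\big\{R(t),\;n^{-2\epsilon}\min\{1,P\rho d^{2-\alpha}\}\big\}.
\]
The lemma follows after $O(1/\epsilon)$ iterations, since $d^{2-\alpha}$ is nonincreasing.\hfill$\square$

Combining the lemma with (\ref{hop}) gives
\begin{equation}\label{base}
nR(a)\gtrsim n^{-O(\epsilon)}\ell^2F,\qquad C_n\gtrsim n^{-O(\epsilon)}\ell F.
\end{equation}
Since $F\ge\min\{\rho a^2,G\}$, this matches $C^*$ for $\nu\ge2$ and in the saturated case. From now on $\nu<2$, so that $\rho a\approx1$.

\subsection{A New Scheme: Clusters as Multi-Beam Antennas}

\begin{lemma}\label{beam}
W.h.p.\ the following holds for all dyadic $t\le d/2$, $d\le L/8$ with $b:=\rho t\ge n^\epsilon$ and $t^2\ge n^\epsilon d$:
\begin{align}
R(d)&\gtrsim\min\{1/(\rho d),\;Pb^2d^{1-\alpha},\;R(a)/b\},\label{dig}\\
R(d)&\gtrsim\min\{1/(\rho d),\;Pb^2d^{1-\alpha},\;n^{-\epsilon}P\rho t^{2-\alpha},\;R(t)\}.\label{ana}
\end{align}
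\end{lemma}

We first show that this gives $C_n\gtrsim n^{-O(\epsilon)}C^*$, which completes the proof of Theorem~\ref{main}.

Let $\alpha>3$ and $G\le F$. Put $b_*=(F\ell^{\alpha-1}/G)^{1/3}\ge\ell^{2/3}$, so that
\[
\ell^2F/b_*=G\ell^{3-\alpha}b_*^2=\ell^{(7-\alpha)/3}F^{2/3}G^{1/3}.
\]
If $b_*\ge\ell n^{-2\epsilon}$, then (\ref{base}) suffices. Otherwise apply (\ref{dig}) with $d=L/8$ and $b\asymp n^\epsilon b_*$. With (\ref{base}), this gives $C_n\gtrsim n^{-O(\epsilon)}\min\{L,\,G\ell^{3-\alpha}b^2,\,\ell^2F/b\}$, as required.

Let $\alpha\le3$. We claim that $R(ya)\gtrsim n^{-O(\epsilon)}\phi(y)$, where $\phi(y)=\min\{1/y,\,Pa^{1-\alpha}y^{-\theta}\}$. For $y\le n^{3\alpha\epsilon}$ this follows from Lemma~\ref{short} and (\ref{hop}). For larger $y$, apply (\ref{ana}) with $d=ya$ and $b\asymp n^\epsilon y^{(\alpha-1)/\alpha}$. The hypotheses hold because $(\alpha-1)/\alpha\ge1/2$. The first three terms are $\gtrsim n^{-2\epsilon}\phi(y)$, and $t\le n^{-\epsilon}d$. Since $\phi$ is nonincreasing, the claim follows after $O(1/\epsilon)$ iterations, each of which loses only logarithmic factors in the term $R(t)$. Finally, $n\phi(\ell)\approx\min\{L,G\ell^{2-\theta}\}$.

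\medskip
\emph{Proof of Lemma~\ref{beam}:}

\emph{Step 1: beams.} A box with center $c$ has two \emph{zones}: the disk $|x-c|\le t/8$ and the ring $t/4\le|x-c|\le3t/8$. For a zone $\Gamma$ and a function $f$ on the unit circle, define the field at the nodes of $\Gamma$ by
\[
(E_\Gamma f)_j=\frac1{2\pi}\int_0^{2\pi}f(\varphi)\,e^{2\pi\ii\,\mathbf e_\varphi\cdot(x_j-c)}\,d\varphi,\qquad\mathbf e_\varphi=(\cos\varphi,\sin\varphi).
\]
Norms of functions are taken in $L^2(d\varphi/2\pi)$. Put $K=\lfloor t/\log n\rfloor$ and $\cG_\Gamma=(8\pi/b)E_\Gamma^*E_\Gamma$. The Appendix shows that w.h.p., uniformly over zones,
\begin{equation}\label{gram}
\|\cG_\Gamma\|=O(1),\qquad\|\cG_\Gamma f-f\|=o(\|f\|)\quad\text{for trigonometric polynomials $f$ of degree at most }K.
\end{equation}
For zones $\Gamma$ and $\Gamma'$ in boxes $A$ and $B$, the integral formula for the Bessel function $J_0$ gives
\begin{equation}\label{J0}
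\big[J_0(2\pi|x_j-x_k|)\big]_{j\in\Gamma',\,k\in\Gamma}=E_{\Gamma'}\Theta E_\Gamma^*,
\end{equation}
where $\Theta$ is multiplication by $e^{2\pi\ii\,\mathbf e_\varphi\cdot(c_B-c_A)}$. If $A=B$, then $\Theta$ is the identity.

The beams are the orthonormal functions
\[
f_k(\varphi)=(2K+1)^{-1/2}\sum_{|l|\le K}e^{\ii l(\varphi-\varphi_k)},\qquad\varphi_k=\frac{2\pi k}{2K+1}.
\]
For an absolute constant $C_0$, nine tenths of the energy of $f_k$ lies within $C_0/K$ of $\varphi_k$. For a source box $A$ and a box $B$ in its target square, let $\cK(A,B)$ consist of those $k$ for which $\varphi_k$ is within $\eta K/d$ of the direction from $c_A$ to $c_B$. For such $k$, the phase of $\Theta$ varies by $O(\eta C_0+C_0^2d/K^2)$ on the arc $|\varphi-\varphi_k|\le C_0/K$. Since $d/K^2\to0$, a small constant $\eta$ ensures that
\begin{equation}\label{aim}
|\langle\Theta f_k,f_k\rangle|\ge1/2\quad\text{for }k\in\cK(A,B),\qquad|\cK(A,B)|\approx t^2/d.
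\end{equation}

In each use, every box is active independently with probability $p=t/d$. Each triple $(A,B,k)$ with $k\in\cK(A,B)$ is a stream, and it sends a symbol $u_{ABk}$ when $A$ and $B$ are both active. The leader of $A$ forms
\[
f_A=\sum_{B\text{ active}}\ \sum_{k\in\cK(A,B)}u_{ABk}f_k.
\]
For given $A$ and $k$ there are $O(1/p)$ possible boxes $B$, so $f_A$ has covariance $O(1)\cdot I$. If each stream supports rate $\gtrsim1$ whenever it is active, the rate per node and per use is
\begin{equation}\label{rate}
\gtrsim\frac{p^2(d/t)^2(t^2/d)}{\rho t^2}=\frac pb=\frac1{\rho d}.
\end{equation}
Fix a stream $(A,B,k)$ with symbol $u$. All expectations below are conditional on $A$ and $B$ being active. The covariance bound remains valid under this conditioning.

\emph{Step 2: hops.} A \emph{local hop} goes from the disks to the rings, or from the rings to the disks, of all active source boxes or of all active target boxes. The \emph{long hop} goes from one zone of the active source boxes to the disks of the target boxes. Their ranges are $D=t$ and $D=d$, respectively. In each hop, the transmitters multiply the values they hold by a common gain $\gamma$ and apply two fresh random modulations.

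The first modulation turns the mean channel into (\ref{J0}). We use the classical expansion \cite{Watson}
\begin{equation}\label{hankel}
J_0(2\pi r)=2\operatorname{Re}\big(e^{2\pi\ii r}w(r)\big),\qquad|w^{(l)}(r)|\le C_l\,r^{-1/2-l}\quad(r\ge1/4).
\end{equation}
Let $\chi(z)$ be $|z|^{\alpha/2}w(|z|)$ times a smooth cutoff at scale $D$ that equals $1$ for $D/8\le|z|\le6D$. By scaling, its Fourier transform satisfies $\|\hat\chi\|_1=O(D^{(\alpha-1)/2})$. Draw $\xi$ with density $|\hat\chi|/\|\hat\chi\|_1$. A transmitter at $x$ multiplies by $e^{-2\pi\ii\xi\cdot x}$, and a receiver at $x'$ multiplies by $e^{2\pi\ii\xi\cdot x'}\hat\chi(\xi)/|\hat\chi(\xi)|$. With probability $1/2$, all nodes also conjugate their values before and after these operations, which conjugates the channel matrix. At the distances of interest the mean channel is
\[
\operatorname{Re}(h\chi)/\|\hat\chi\|_1=J_0(2\pi|x'-x|)/(2\|\hat\chi\|_1).
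\]

The second modulation is an independent random sign for each transmitting box. In a local hop, the receivers in the same box undo it. For the long hop, the decoder of our stream undoes the sign of $A$ at the end, and we include this factor in all correlations with $u$. The signs make the transmissions of different boxes uncorrelated. They also remove from the mean every path except the one through $A$ and $B$.

Put $\sigma_D^2=b^2D^{1-\alpha}$. We say that the values held by the nodes have \emph{level} $s\ge1$ if
\begin{itemize}
\item[(i)] in each box their second moment matrix is $\lesssim sI$;
\item[(ii)] each of them has second moment $\lesssim1+s/b$;
\item[(iii)] in the current zone $\Gamma$ of $A$ or $B$, their correlation with $u$ is $c\,E_\Gamma g$, with $c\gtrsim\sqrt{s/b}$.
\end{itemize}
We call $g$ the \emph{profile}. On the source side, (i) and (ii) are required for each pattern of active source boxes.

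We claim that a hop takes level $s$ to level $s'=\gamma^2\sigma_D^2s$, provided $s'\ge1$. It takes the profile $g$ to $\cG_\Gamma g$ if it is local, and to $\Theta\cG_\Gamma g$ if it is the long hop. By (ii), it costs each active node energy $\lesssim\gamma^2(1+s/b)$.

Property (iii) and the new profile follow from (\ref{J0}). For (i) and (ii), sum Lemma~\ref{geo}(a) and (b) over scales. For $D_0\ge t/8$, the channel into a box through links of length at least $D_0$ has squared norm $\lesssim\rho bD_0^{2-\alpha}$. Each of its rows has squared norm $\lesssim\rho D_0^{2-\alpha}$.

In a local hop, every transmitter is at least $t/8$ from every receiver, so these bounds are $\lesssim\sigma_t^2$ and $\lesssim\sigma_t^2/b$. The transmitted vector has second moment matrix $\lesssim\gamma^2sI$, which gives (i) and (ii). In the long hop, $D_0=d$ and each box other than $A$ is active with probability $p$. Multiplied by $p$, the two bounds become $\sigma_d^2$ and $\sigma_d^2/b$. The channel from $A$ alone obeys these same bounds, by Lemma~\ref{geo}(b) and $\rho d\ge1$. This proves the claim.

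\emph{Step 3: digital cooperation.} Suppose that the nodes of each active source disk are given $E_\Gamma f_A$. By (\ref{gram}), these values have level $b$ and profile $f_k$. The long hop with $\gamma^2=1/(b\sigma_d^2)$ produces values $Y$ of level $1$. The leader of $B$ computes $v=b^{-1/2}\langle Y,E_\Gamma f_k\rangle$. By (\ref{gram}) and (\ref{aim}), $|\EE v\bar u|\gtrsim1$ and $\EE|v|^2\lesssim1$. The energy per node and per use is $\lesssim p/(b\sigma_d^2)$. With (\ref{rate}), this gives the first two terms of (\ref{dig}).

It remains to distribute and collect the values. On a square of side $s$, a field has the expansion $\sum_l\beta_lJ_l(2\pi r)e^{\ii l\varphi}$ in polar coordinates about the center. Up to phases, the $\beta_l$ are the Fourier coefficients of the recentered function $f$. Since $|J_l(x)|\le(x/2)^{|l|}/|l|!$, keeping $O(s+\log n)$ terms leaves an error at most $n^{-C}\|f\|$.

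Give a rotating leader to every $s$-square of the box, for $a\le s\le t$. Each leader recenters and truncates its expansion for its four children and sends them the coefficients. The leaders of the $a$-squares send each node its value. At scale $s$, the traffic per node and per use is $\lesssim p/(\rho s)$, over range $O(s)$. By (\ref{hop}) it takes $\lesssim p/R(a)$ slots per use, and so does the last stage. The target box computes the numbers $v$ by the adjoint linear procedure, with the same traffic in reverse. Comparing with (\ref{rate}) gives the term $R(a)/b$ and proves (\ref{dig}).

\emph{Step 4: analog cooperation.} Now select each node of the source disk independently with probability $1/b$. The leader sends $\sqrt b\,(E_\Gamma f_A)_j$ to the selected nodes, and the others hold $0$. If $\Sigma$ is the covariance of $E_\Gamma f_A$, these values have second moment matrix at most $\Sigma/b+\operatorname{diag}\Sigma\lesssim I$. They have level $1$ and profile $f_k$. Perform three stages, with $k_0=\lceil1/\epsilon\rceil$:
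\begin{enumerate}
\item $k_0$ local hops in the source boxes with $\gamma^2\sigma_t^2=b^{1/k_0}\le n^\epsilon$, which raise the level to $b$;
\item the long hop with $\gamma^2=1/(b\sigma_d^2)$, which returns it to $1$;
\item $k_0$ local hops in the target boxes, with the same gain as in the first stage, which raise it to $b$ again.
\end{enumerate}

Select each node of the final zone independently with probability $1/b$, and let the selected nodes report their values $Y_j$ to the leader. The leader computes $v=\sum_{j\text{ selected}}Y_j\overline{(E_\Gamma f_k)_j}$. By (i), (ii) and (\ref{gram}),
\[
\EE|v|^2\le b^{-2}\,\EE|\langle Y,E_\Gamma f_k\rangle|^2+b^{-1}\sum_j|(E_\Gamma f_k)_j|^2\,\EE|Y_j|^2\lesssim1.
\]
By (iii), $|\EE v\bar u|\gtrsim|\langle\Pi'\Theta\Pi f_k,f_k\rangle|$, where $\Pi$ and $\Pi'$ are products of $O(1/\epsilon)$ operators $\cG_\Gamma$. By (\ref{gram}), both $\Pi f_k$ and $\Pi'^*f_k$ are within $o(1)$ of $f_k$. So (\ref{aim}) gives $|\EE v\bar u|\gtrsim1$.

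Per node and per use, the energy is $\lesssim p/(b\sigma_d^2)+pn^\epsilon/\sigma_t^2$, and the local traffic is $\lesssim p/b$ over range $2t$. Since $\sigma_t^2/b=\rho t^{2-\alpha}$, comparing with (\ref{rate}) proves (\ref{ana}).\hfill$\square$

\section{Conclusion}\label{sec:conc}

In a line-of-sight network, the number of nodes per spatial degree of freedom joins the parameters that determine the operating regime. When this number is large, power is scarce and $2<\alpha<4$, the surplus nodes can be used for beamforming. The best cluster size balances the energy saved on the long hop against the energy spent on local cooperation, and Proposition~\ref{conv} shows that no code does better in the exponent. For $\alpha\ge4$, beamforming does not improve on the exponent of the known architectures.

The result determines the capacity only up to factors $n^{o(1)}$. It assumes known positions and perfect phase synchronization, and it does not cover spacings below a wavelength. The converse uses the propagation law only through the bounds in Lemma~\ref{geo}, so it also applies to other fixed channels that satisfy them.

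\appendices
\section{Estimates on the Channel Matrix}

We use the following consequence of \cite[Lemma~1]{Oliveira}, whose bound does not depend on the dimension. Let $v_1,\dots,v_k$, $k\le n$, be i.i.d.\ vectors in a Hilbert space, with $\|v_i\|^2\le M_0$ and $\|\sum_i\EE v_iv_i^*\|\le M_1$. Then for any fixed $C$, with probability at least $1-n^{-C}$,
\begin{equation}\label{oliv}
\Big\|\sum_i(v_iv_i^*-\EE v_iv_i^*)\Big\|\lesssim\sqrt{M_0M_1}+M_0.
\end{equation}
Each square below can be covered by $O(1)$ grid squares of comparable side. Only polynomially many events are needed, so a union bound applies.

\emph{Proof of Lemma~\ref{geo}(a):} The counts follow from Chernoff's bound. The probability that some pair is closer than $r_0/n$ is $O(1/n)$. The expected number of paths with $k$ steps through distinct nodes, each step shorter than $r_0/10$, is at most $n(\pi/100)^k$. This tends to $0$ for $k=\lceil\log n\rceil$.

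\emph{Proof of Lemma~\ref{geo}(c):} For $D\ge1$ and every $l$,
\begin{equation}\label{fourier}
|\hat h_D(\xi)|\le C_l\,D^{(3-\alpha)/2}\big(1+D\,\big||\xi|-1\big|\big)^{-l}.
\end{equation}
For $|\xi|<1/2$ this follows by integration by parts, since the phase $|z|-\xi\cdot z$ has gradient at least $1/2$. For $|\xi|\ge1/2$, insert (\ref{hankel}) in
\[
\hat h_D(\xi)=2\pi\int\psi(r/D)\,r^{1-\alpha/2}e^{2\pi\ii r}J_0(2\pi|\xi|r)\,dr
\]
and integrate by parts in $r$.

For $x,x'$ in a square of side $10D$, $h_D(x-x')$ equals its periodization with period $16D$. Hence
\[
h_D(x-x')=D^{(1-\alpha)/2}\int e^{2\pi\ii\xi\cdot(x-x')}\varsigma(\xi)\,d\mathfrak m(\xi),\qquad|\varsigma|=1,
\]
where $\mathfrak m$ gives mass $D^{(\alpha-1)/2}(16D)^{-2}|\hat h_D(\xi)|$ to each $\xi\in\mathbb Z^2/(16D)$. By (\ref{fourier}), $\mathfrak m$ has total mass $O(1)$, and it gives mass $O(1/s)$ to every ball of radius $1/s$ with $1\le s\le10D$. Let $v_x=e^{2\pi\ii\xi\cdot x}\in L^2(\mathfrak m)$. Then for a square $Q$ of side $s$,
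\begin{equation}\label{schur}
\|v_x\|^2=O(1),\qquad\Big\|\int_Qv_xv_x^*\,dx\Big\|=O(s).
\end{equation}
For the second bound, majorize $\mathbf 1_Q$ by a nonnegative function whose Fourier transform is $O(s^2)$ and is supported in the ball of radius $1/s$, and apply Schur's test.

Take the rows of $U$ to be the $v_{x_j}$, and those of $V$ to be $D^{(1-\alpha)/2}\bar\varsigma v_{x_j}$. The norm bounds follow from (\ref{oliv}) and (\ref{schur}). Projecting onto the row space of $U$ makes both matrices finite without increasing any norm. Finally, there are $O(Dn^{2\epsilon})$ frequencies within $n^\epsilon/D$ of the unit circle. By (\ref{fourier}) with large $l$, the others have total mass below any prescribed power of $1/n$. This gives the rank statement.

\emph{Proof of Lemma~\ref{geo}(b):} For $D\le8r_0$ both squares have $\lesssim1$ nodes, and the bound is immediate. Otherwise we may assume that $A$ and $B$ are grid squares of side at most $D/8$. The matrix then vanishes unless they are disjoint. By (\ref{schur}), the integral operator from $L^2(B)$ to $L^2(A)$ with kernel $h_D$ has squared norm $O(ss'D^{1-\alpha})$.

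Apply (\ref{oliv}) to the functions $\mathbf 1_B(x_k)\,h_D(\cdot-x_k)\in L^2(A)$, whose squared norms are $O(s^2D^{-\alpha})$. It shows that the map from the nodes of $B$ to $L^2(A)$ has squared norm $\lesssim s^2D^{-\alpha}+\rho ss'D^{1-\alpha}$.

Now condition on the nodes in $B$. The other nodes are i.i.d., with intensity $O(\rho)$ on $A$. The rows of $H_D[A,B]$ have squared norm $\lesssim\rho s'^2D^{-\alpha}$. The mean of their Gram sum has norm at most $O(\rho)$ times the squared norm just obtained. A second application of (\ref{oliv}) proves (b).

\emph{Proof of (\ref{gram}):} The operator $E_\Gamma^*E_\Gamma$ is a sum over nodes of rank one projections. Its mean has norm $O(\rho t)=O(b)$, by the argument for (\ref{schur}) with $\mathfrak m$ uniform on the unit circle. By (\ref{oliv}), it deviates from its mean by $\lesssim\sqrt b$, which is $o(b)$.

Since $\Gamma$ is rotationally symmetric, the mean is diagonal in the basis $e^{\ii l\varphi}$, with entries $\rho\int_\Gamma J_l(2\pi|x-c|)^2dx$. Lommel's integral and Debye's asymptotic formula \cite[Ch.~V and VIII]{Watson} give, uniformly for $|l|=o(X)$ as $X\to\infty$,
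\[
\int_0^XxJ_l(x)^2dx=\frac{X^2}2\big(J_l(X)^2-J_{l-1}(X)J_{l+1}(X)\big)=(1+o(1))\frac X\pi.
\]
Both zones have radial width $t/8$. The entries with $|l|\le K$ are therefore $(1+o(1))\,b/(8\pi)$.\hfill$\square$

\end{document}
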